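\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sod}{\mathcal{O}_{\Delta}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ST}[1]{\mathsf{T}_{#1}}
\newcommand{\T}[1]{\mathsf{L}_{#1}}
\newcommand{\fun}{\mathsf{F}}
\newcommand{\cone}[1]{\mathsf{C}(#1)}

\begin{document}

\title{Positive twists whose product is the identity}
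\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco's relations among derived autoequivalences of a Calabi-Yau
variety compute the twists attached to hypersurfaces, anticanonical
embeddings and canonical double covers. These twists are analogues of
right handed Dehn twists, so one expects that no product of them is
trivial. We show that this fails: for every $n\ge4$ there is a smooth
projective Calabi-Yau manifold of dimension $n$ on which the identity
is a product of $80$ such twists. For abelian varieties we find the
exact threshold: products of twists of hypersurfaces and \'etale double
covers are never trivial in dimension at most $3$, and can be trivial
in every higher dimension. The relation comes from an expression of the
shift of an abelian surface as a short product of commutators.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth proper variety or stack with $\omega_X\iso\so_X$.
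We call $X$ \emph{Calabi-Yau} if moreover $H^q(X,\so_X)=0$ for
$0<q<\dim(X)$. Many interesting elements of $\Aut(\Db(X))$ are
\emph{twists}: a Fourier-Mukai functor $\fun\colon\Db(Y)\to\Db(X)$ with
right adjoint $\fun^!$ determines the functor
\[\ST{\fun}:=\cone{\fun\circ\fun^!\to\id},\]
the cone being taken on kernels. When $Y$ is a point one obtains the
twists $\ST{\s{F}}$ along objects introduced in \cite{ST}. Canonaco
\cite[Section 5]{C} considered two geometric families of functors:
\begin{enumerate}
\item $\fun=f^*$, where $f\colon X\to Y$ satisfies
$\cone{\so_Y\to f_*\so_X}\iso\omega_Y[\dim(Y)-\dim(X)]$, as do
anticanonical embeddings and canonical double covers;
\item $\fun=g_*$, where $g\colon Y\hookrightarrow X$ is a hypersurface.
\end{enumerate}
He proved that in both cases a full exceptional sequence
$(\s{E}_0,\dots,\s{E}_m)$ in $\Db(Y)$ yields a factorization into
spherical twists
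\begin{equation}\label{can}
\ST{\fun(\s{E}_0)}\circ\cdots\circ\ST{\fun(\s{E}_m)}\iso\ST{\fun}.
\end{equation}
This was later extended to other semiorthogonal decompositions (see
\cite{AA} and \cite{HS}). We will call \emph{positive twist} an
autoequivalence $\ST{\Psi\circ\fun}$, where $\fun$ is as in (1) or (2)
and $\Psi$ is an equivalence from $\Db(X)$ to $\Db(X)$ or to the derived
category of a Fourier-Mukai partner. Some restriction on $\fun$ is
necessary, because every autoequivalence is the twist of an abstract
spherical functor (see \cite{Se}).

The name comes from mirror symmetry, where these autoequivalences play
the role of right handed (fibred) Dehn twists. Heuristically, a relation
\begin{equation}\label{rel}
\ST{\fun_1}\circ\cdots\circ\ST{\fun_r}\iso[k]\qquad(r>0)
\end{equation}
among positive twists describes a fibration of the mirror over the
sphere, whose Hodge bundle has degree $k/2$. For instance, the relation
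$(\ST{\so_e}\circ\ST{\so_E})^6\iso[2]$ on an elliptic curve $(E,e)$
corresponds to the rational elliptic surface. The degree of the Hodge
bundle is non negative for holomorphic families, and Smith \cite{Sm}
proved that it is positive for non trivial symplectic Lefschetz
fibrations of curves. It is therefore natural to expect that
\eqref{rel} forces $k>0$. Shifting numbers of products of spherical
twists on K3 surfaces have recently been studied in \cite{K3}.

The main result of this paper is that the expectation is wrong. For
every $n\ge4$ we construct a Calabi-Yau stack $X_n$ of dimension $n$, a
canonical double cover $\pi\colon X_n\to Y_n$ and autoequivalences
$\Psi_1,\dots,\Psi_{80}$ such that
\begin{equation}\label{mainrel}
\ST{\Psi_1\circ\pi^*}\circ\cdots\circ\ST{\Psi_{80}\circ\pi^*}\iso\id
\end{equation}
(theorem \ref{mthm}). The stack $X_n$ is derived equivalent to a smooth
projective Calabi-Yau manifold (cor.~\ref{manifold}). It follows that the
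products of these twists form a group, and that every even integer $k$
occurs in \eqref{rel} (cor.~\ref{group}).

For abelian varieties we also prove that $4$ is the exact threshold
(theorem \ref{small}). In dimension at most $3$, a relation \eqref{rel}
among conjugates of twists of hypersurfaces and of \'etale double covers
has $k>0$. In each dimension $n\ge4$ there is such a relation with
$k=20-r$, for every even $r\ge12$.

We do not settle the corresponding question for twists along spherical
\emph{objects}. By \eqref{can}, a full exceptional sequence on $Y_n$
would turn \eqref{mainrel} into a relation among those, but we do not
expect such a sequence to exist (remark \ref{objects}). Nor do we prove
positivity for arbitrary Calabi-Yau varieties of dimension $2$ or $3$.

The proof of \eqref{mainrel} goes as follows. The twist of an \'etale
double cover is the deck involution composed with $[1]$ (section
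\ref{double}). So we need a product of $r$ conjugates of an involution
which is equal to $[-r]$. On a square $B\times B$, a product of $\gamma$
commutators acting on one factor is a product of $2\gamma+2$ conjugates
of the involution exchanging the factors (see the appendix). When $B$ is
the square of an elliptic curve, $[-N]$ is a product of roughly $N/4$
commutators (section \ref{shift}), and this is more than enough.

The group theory behind these two steps is classical. The first is a
form of the displacement argument (see \cite{BIP}), and the second is
close to Culler's identities \cite{Cu}. The invariant used for the
positive result in section \ref{abelian} is a version of the Maslov
index, whose role for abelian varieties is described in \cite{O} and
\cite{Po}; see also \cite{FF}.

\subsection*{Notation}
We work over $\C$. Every stack is the quotient of a smooth projective
variety by a finite group, and $\Db(X)$ is its bounded derived category
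of coherent sheaves. We denote by $\Aut(\Db(X))$ the group of isomorphism
classes of kernels of autoequivalences, and in computations we write
composition as a product. For a line bundle $\s{L}$ we set
$\T{\s{L}}:=\s{L}\otimes-$. If $\Phi$ and $\Phi'$ have kernels $\s{K}$
and $\s{K}'$, then $\Phi\times\Phi'$ is the functor with kernel
$\s{K}\boxtimes\s{K}'$. The commutator of two elements of a group is
$[u,v]:=uvu^{-1}v^{-1}$, and $\mu_d$ is the group of $d^{\rm th}$ roots
of unity.

\section{Twists of double covers}\label{double}

Let a finite group $G'$ act on a smooth projective variety $M$, and let
$G\subset G'$ be a subgroup of index $2$. Then
\[\pi\colon X:=[M/G]\to Y:=[M/G']\]
is an \'etale double cover. Any $t\in G'\setminus G$ induces its deck
transformation, and $(t^*)^2=\id$ in $\Aut(\Db(X))$.

\begin{lemm}\label{twist}
For every $\Psi\in\Aut(\Db(X))$ we have
$\ST{\Psi\circ\pi^*}=\Psi t^*\Psi^{-1}[1]$. In particular
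$\ST{\Psi\circ\pi^*}^2=[2]$.
\end{lemm}

\begin{proof}
The fibre product $X\times_YX$ is the disjoint union of the diagonal and
the graph of $t$. By flat base change the kernel of $\pi^*\pi_*$ is the
direct sum of the kernels of $\id$ and $t^*$, and the counit is the
projection onto the first summand. Hence $\ST{\pi^*}=t^*[1]$. The counit
of $\Psi\circ\pi^*$ is the conjugate by $\Psi$ of that of $\pi^*$.
\end{proof}

We say that $\pi$ is a \emph{canonical double cover} if $M$ has a nowhere
vanishing top form which is fixed by $G$ and multiplied by $-1$ by $t$.
In that case $\omega_X\iso\so_X$ and
$\pi_*\so_X\iso\so_Y\oplus\omega_Y$. So $\pi^*$ belongs to family (1) of
the introduction, and every $\ST{\Psi\circ\pi^*}$ is a positive twist.

To construct autoequivalences of quotient stacks we use linearized
kernels. For a finite group $G$ acting on $M$, let $\Gamma(M,G)$ be the
group of isomorphism classes of kernels of autoequivalences of $\Db(M)$,
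endowed with a linearization for the diagonal action of $G$ on
$M\times M$. The following is due to Ploog.

\begin{lemm}\label{ploog}
Linearized kernels act on equivariant complexes, and this defines a
homomorphism $\Gamma(M,G)\to\Aut(\Db([M/G]))$. If $G$ is cyclic,
forgetting the linearization makes $\Gamma(M,G)$ a central extension by
$\Hom(G,\C^*)$ of the centralizer of $G$ in $\Aut(\Db(M))$.
\end{lemm}

\begin{proof}
See \cite[Lemma 5 and Theorem 6]{Pl}. The obstruction to linearizing an
invariant kernel lies in $H^2(G,\C^*)$, which vanishes for $G$ cyclic.
\end{proof}

\section{The shift as a product of commutators}\label{shift}

Let $(E,e)$ be an elliptic curve and set $B:=E\times E$. The spherical
twists $a_0:=\ST{\so_e}=\T{\so_E(e)}$ and $b_0:=\ST{\so_E}$ satisfy
$a_0b_0a_0=b_0a_0b_0$ and $(a_0b_0)^6=[2]$ (see \cite[Section 3d]{ST}).
In $\Aut(\Db(B))$ we define
\[a:=a_0\times a_0,\qquad b:=b_0\times b_0,\qquad s:=aba,\qquad z:=s^2.\]
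By the braid relation $b=sas^{-1}$, and $z=(ab)^3$ commutes with $a$ and
$b$. Since the shifts of the two factors add up,
\begin{equation}\label{zsq}
z^2=[4].
\end{equation}

For a homomorphism $\lambda\colon B\to E$ we put
$\s{L}_\lambda:=\lambda^*\so_E(e)$. Denoting by $x_1,x_2\colon B\to E$
the projections, we have $a=\T{\Theta}$ with
$\Theta:=\s{L}_{x_1}\otimes\s{L}_{x_2}$. Let $\varphi$ be the
automorphism $(x_1,x_2)\mapsto(x_2,x_1+x_2)$ of $B$, let
$\s{M}:=\s{L}_{x_2}\otimes\s{L}_{x_2-x_1}^{-1}$, and let
\[H:=\langle a,\,b,\,\varphi^*,\,\T{\s{M}}\rangle\subset\Aut(\Db(B)).\]

\begin{lemm}\label{powers}
For every $k\in\Z$, both $a^k$ and $b^k$ are commutators in $H$.
\end{lemm}

\begin{proof}
We write $\Pic(B)$ additively. As $\so_E(e)$ is symmetric, the theorem of
the cube gives
$\s{L}_{x_1+x_2}+\s{L}_{x_2-x_1}=2\s{L}_{x_1}+2\s{L}_{x_2}$. Therefore
\[\varphi^*\s{M}-\s{M}
=(\s{L}_{x_1+x_2}-\s{L}_{x_1})-(\s{L}_{x_2}-\s{L}_{x_2-x_1})=\Theta,\]
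and $a^k=[\varphi^*,\T{\s{M}}^k]$. The element $b^k$ is conjugate to
$a^k$ in $H$.
\end{proof}

The number of commutators in lemma \ref{powers} does not grow with $k$.
This is the reason for working with $E\times E$ and not with $E$.

\begin{prop}\label{comm}
For every even $p\ge2$, the shift $[-2p]$ is a product of $p/2+4$
commutators in $H$.
\end{prop}

\begin{proof}
Set $y_l:=a^{-2l}sa^{2l}$ for $1\le l\le p$, and consider the two
products
\[P:=y_1y_2\cdots y_p=(a^{-2}s)^pa^{2p},\qquad
Q:=y_p\cdots y_2y_1=a^{-2p}(sa^2)^p.\]
From $s=aba$ we get $a^{-2}s=a^{-1}ba$, and from
$s=zs^{-1}=za^{-1}b^{-1}a^{-1}$ we get $sa^2=za^{-1}b^{-1}a$. Hence
\[P=(a^{-1}b^pa)\,a^{2p},\qquad
Q=z^pa^{-2p}\,(a^{-1}b^{-p}a)=z^pP^{-1}.\]
Together with \eqref{zsq} this gives
\[[-2p]=z^{-p}=(PQ^{-1})\,P^{-2}.\]
By lemma \ref{reverse} the element $PQ^{-1}$ is a product of $p/2$
commutators. By lemma \ref{powers} the element $P$ is a product of two
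commutators, so $P^{-2}$ is a product of four.
\end{proof}

\begin{coro}\label{square}
Let $W$ be a smooth projective variety, and let $w$ be an automorphism of
$W$ with $w^2=\id$. Let $t$ be the involution $(x,y,u)\mapsto(y,x,w(u))$
of $X:=B\times B\times W$, and let $\pi\colon X\to[X/\langle t\rangle]$ be
the quotient. Then for every even $r\ge12$ the shift $[20-r]$ is a product
of $r$ conjugates of $\ST{\pi^*}$.
\end{coro}

\begin{proof}
The homomorphism $\rho\colon H\times H\to\Aut(\Db(X))$ defined by
$\rho(\Phi,\Phi'):=\Phi\times\Phi'\times\id$ satisfies
$t^*\rho(\Phi,\Phi')t^*=\rho(\Phi',\Phi)$. Put $p:=r-10$. By
proposition \ref{comm} and lemma \ref{swap}, $[-2p]=\rho([-2p],\id)$ is a
product of $2(p/2+4)+2=r$ conjugates of $t^*$. By lemma \ref{twist} the
product of the corresponding twists is $[r-2p]=[20-r]$.
\end{proof}

\section{Main Theorem}\label{main}

From now on $E:=\C/\Z[i]$, so that $\mu_4$ acts by scalars on
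$B=E\times E$. For $n\ge4$ the group
$\tilde{G}:=\mu_4\times\mu_4\times\mu_2^{n-4}$ acts factor by factor on
\[M:=B\times B\times E^{n-4}.\]
It acts on top forms through the character
$\det(\alpha,\beta,\varepsilon)=
\alpha^2\beta^2\varepsilon_1\cdots\varepsilon_{n-4}$, which has order $2$.
Let $G$ be the kernel of $\det$, and define
\[t\colon M\to M,\qquad t(x,y,u):=(iy,x,u).\]
Conjugation by $t$ exchanges the two factors $\mu_4$, so $t$ normalizes
$G$. Moreover $t^2=(i,i,1)\in G$. We can therefore form the \'etale double
cover
\[\pi\colon X_n:=[M/G]\to Y_n:=[M/\langle G,t\rangle].\]

\begin{lemm}\label{cy}
The stack $X_n$ is Calabi-Yau, and $\pi$ is a canonical double cover.
\end{lemm}

\begin{proof}
Exchanging the two copies of $B$ has determinant $1$, and multiplying one
of them by $i$ has determinant $-1$. So $t$ multiplies top forms by $-1$,
while $G$ fixes them.

The space $H^*(M,\so_M)$ has a basis of eigenvectors $d\bar z_I$, indexed
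by the subsets $I\subseteq\{1,\dots,n\}$. Such a vector is $G$-invariant
if and only if its $\tilde{G}$-character is trivial or equal to $\det$.
These two cases occur only for $I=\emptyset$ and $I=\{1,\dots,n\}$.
\end{proof}

\begin{theo}\label{mthm}
For every $n\ge4$ there are $\Psi_1,\dots,\Psi_{80}\in\Aut(\Db(X_n))$ such
that
\[\ST{\Psi_1\circ\pi^*}\circ\cdots\circ\ST{\Psi_{80}\circ\pi^*}\iso\id.\]
\end{theo}

\begin{proof}
Let $\Gamma:=\Gamma(B,\mu_4)$. For $\s{K},\s{K}'\in\Gamma$ the kernel
$\s{K}\boxtimes\s{K}'\boxtimes\sod$ on $M\times M$ is
$\tilde{G}$-linearized, hence $G$-linearized. By lemma \ref{ploog} we
obtain a homomorphism
\[\rho\colon\Gamma\times\Gamma\to\Aut(\Db(X_n)).\]
The automorphism $t$ is the exchange of the two copies of $B$ followed by
the element $(i,1,1)$ of $\tilde{G}$. Pull-back by the exchange sends
$\s{K}\boxtimes\s{K}'\boxtimes\sod$ to
$\s{K}'\boxtimes\s{K}\boxtimes\sod$, compatibly with the linearizations.
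Pull-back by an element of $\tilde{G}$ preserves the isomorphism class of
every $\tilde{G}$-linearized object. Thus
\[t^*\rho(\s{K},\s{K}')t^*=\rho(\s{K}',\s{K}).\]

The group $H$ centralizes $\mu_4$. Indeed, the sheaves $\so_e$, $\so_E$
and $\so_E(e)$ are invariant under $i$, and the homomorphisms $x_1$, $x_2$
and $\varphi$ commute with $i$. By lemma \ref{ploog} every element of $H$
lifts to $\Gamma$.

By proposition \ref{comm} with $p=10$, the shift $[-20]$ is a product of
$9$ commutators in $H$. Lifting their entries, we find a product $c$ of
$9$ commutators in $\Gamma$ of the form $c=\sod[-20]\otimes\chi$, where
$\chi$ is a character of $\mu_4$. Then $\rho(c,1)=\T{\s{N}}[-20]$, where
$\s{N}$ is the line bundle on $X_n$ defined by $\chi$.

By lemma \ref{swap}, $\rho(c,1)$ is a product of $20$ conjugates
$\Psi_lt^*\Psi_l^{-1}$. Lemma \ref{twist} now gives
\[\ST{\Psi_1\circ\pi^*}\circ\cdots\circ\ST{\Psi_{20}\circ\pi^*}
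\iso\T{\s{N}}.\]
Since $\s{N}^{\otimes4}\iso\so_{X_n}$, the fourth power of this relation
is the one we want.
\end{proof}

\begin{coro}\label{group}
The non empty products of conjugates of $\ST{\pi^*}$ form a normal
subgroup of $\Aut(\Db(X_n))$, which contains $[k]$ for every even
$k\in\Z$. In particular, $\ST{\pi^*}>\id$ holds for no partial order on
$\Aut(\Db(X_n))$ invariant under left and right multiplication.
\end{coro}

\begin{proof}
These products form a semigroup stable under conjugation. By theorem
\ref{mthm} it contains the inverse of one conjugate of $\ST{\pi^*}$, hence
the inverses of all of them. It contains $\ST{\pi^*}^2=[2]$. If
$\ST{\pi^*}>\id$ held in an invariant order, theorem \ref{mthm} would give
$\id>\id$.
\end{proof}

\begin{coro}\label{manifold}
For every $n\ge4$ there is a smooth projective Calabi-Yau manifold $V_n$
of dimension $n$ such that the identity of $\Db(V_n)$ is a product of $80$
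positive twists.
\end{coro}

\begin{proof}
It is enough to find $V_n$ with $\Db(V_n)\iso\Db(X_n)$. We use the
iterated Borcea-Voisin construction, as in \cite{CH}.

Let a finite abelian group $K$ act on a smooth projective variety $Z$, and
let $h\in K$ be an involution whose fixed locus has pure codimension $2$.
Let $\tilde{Z}$ be the blow-up of this locus. Then
$Z':=\tilde{Z}/\langle h\rangle$ is a smooth projective crepant resolution
of $Z/\langle h\rangle$. By \cite[Theorem 4.1]{KPS}, pull-back to
$[\tilde{Z}/\langle h\rangle]$ followed by push-forward is an equivalence
$\Db(Z')\iso\Db([Z/\langle h\rangle])$. The same construction with
$[\tilde{Z}/K]$ gives
\begin{equation}\label{mckay}
\Db([Z'/(K/\langle h\rangle)])\iso\Db([Z/K]),
\end{equation}
because the unit and the counit become isomorphisms after the \'etale base
change which forgets the action of $K/\langle h\rangle$.

We apply \eqref{mckay} repeatedly, starting from $(M,G)$. The involutions
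$(-1,1,1)$ and $(1,-1,1)$ replace both copies of $B$ by the Kummer surface
$S$ of $B$. On $S$ multiplication by $i$ induces an involution $\iota$
which changes the sign of the $2$-form, so its fixed locus is a smooth
curve. Next, $(i,i,1)$ acts on $S\times S$ as $\iota\times\iota$, and it
replaces $S\times S$ by a fourfold $V_4$.

In general, let $\iota_1$ and $\iota_2$ be involutions of $Z_1$ and $Z_2$
whose fixed loci are smooth divisors. Then $\iota_1\times\iota_2$ has a
fixed locus of pure codimension $2$. Moreover the involution induced by
$\iota_1\times\id$ on the resolved quotient of $Z_1\times Z_2$ again has a
smooth divisor as its fixed locus. Indeed, if $u$ and $v$ are anti-invariant
normal coordinates, it acts in the chart $(u^2,v/u)$ by changing the sign
of $v/u$, and similarly in the other chart. So we can continue, resolving
the quotient of $V_l\times E$ by the diagonal involution to obtain
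$V_{l+1}$.

The involutions used at these further steps are induced by the elements
$(i,1,\varepsilon)\in G$ in which $\varepsilon$ has exactly one entry $-1$.
Together with the first three they generate $G$, so the process ends with
$\Db(V_n)\iso\Db(X_n)$. All the steps are crepant and quotient
singularities are rational. Hence $V_n$ is Calabi-Yau by lemma \ref{cy}.
\end{proof}

\begin{rema}\label{objects}
If $\Db(Y_n)$ had a full exceptional sequence, then by \eqref{can} the
identity of $\Db(V_n)$ would be a product of twists along spherical
objects. However, the non trivial elements of $G$ have determinant $1$,
and each element of $Gt$ has eigenvalues $\nu,\nu,-\nu,-\nu$ on the
tangent space of $B\times B$, for some root of unity $\nu$. So all of them
have age at least $1$, and by the Reid-Tai criterion the coarse space of
$Y_n$ has Kodaira dimension $0$. Varieties with a full exceptional
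sequence are conjectured to be rationally connected (see
\cite[Conjecture 1.10]{LZZ}), which makes such a sequence on $Y_n$
unlikely.
\end{rema}

\section{Abelian varieties of small dimension}\label{abelian}

Let $A$ be an abelian variety of dimension $n$. We use two results of
Orlov (see \cite[Proposition 3.2 and Section 2]{O}). First, the kernel of
every $\Phi\in\Aut(\Db(A))$ has the form $\s{K}[j]$, with $\s{K}$ a sheaf
on $A\times A$. Second, $\Phi$ normalizes the group generated by
translations and by $\Pic^0(A)$. We define
\[j(\Phi):=j,\qquad d(\Phi):=\dim\Supp(\s{K})-n,\qquad
m(\Phi):=j(\Phi)-\tfrac12d(\Phi).\]
Notice that $m([k])=k$.

\begin{lemm}\label{kernel}
The sheaf $\s{K}$ is Cohen-Macaulay and flat over both factors, with
fibres of dimension $d(\Phi)$. Moreover $d(\Phi^{-1})=d(\Phi)$ and
$j(\Phi^{-1})=d(\Phi)-j(\Phi)$.
\end{lemm}

\begin{proof}
The objects $\Phi(\so_x)[-j]$ for $x\in A$ are obtained from one another
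by translating and tensoring with line bundles. The general one is a
sheaf, so they are all sheaves, of the same dimension. Thus $\s{K}$ is flat
over the source with fibres of dimension $d=d(\Phi)$. The transposed kernel
also defines an equivalence, so the same holds over the target.

The kernel of $\Phi^{-1}$ is the transpose of $\s{K}^\vee[n-j]$, and it is
a shifted sheaf. Therefore $\s{K}$ is Cohen-Macaulay of pure codimension
$n-d$, and $\s{K}^\vee[n-j]\iso\sExt^{n-d}(\s{K},\so_{A\times A})[d-j]$.
\end{proof}

\begin{lemm}\label{ineq}
For all $\Phi,\Psi\in\Aut(\Db(A))$ we have
$m(\Phi\Psi)\ge m(\Psi)+j(\Phi)-d(\Phi)$.
\end{lemm}

\begin{proof}
After shifting we may assume $j(\Phi)=j(\Psi)=0$. Put $d:=d(\Phi)$,
$d':=d(\Psi)$, $d'':=d(\Phi\Psi)$ and $q:=-j(\Phi\Psi)$. Let $\pi_1$ and
$\pi_2$ be the projections of $A\times A$ to the target and to the source.
Fix $x\in A$ and set $\s{G}:=\Psi(\so_x)$, a sheaf of dimension $d'$.

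By lemma \ref{kernel}, $\s{K}\otimes\pi_2^*\s{G}$ is a sheaf. Its support
has dimension at most $d+d'$, and meets each fibre of $\pi_1$ in dimension
at most $d$. The sheaf $R^q\pi_{1*}(\s{K}\otimes\pi_2^*\s{G})$ is non zero
of dimension $d''$. Over each point of its support, the support of
$\s{K}\otimes\pi_2^*\s{G}$ has a fibre of dimension at least $q$. Hence
\[q\le d,\qquad q+d''\le d+d'.\]
Adding these, we get $-q-d''/2\ge-d'/2-d$, which is the claim.
\end{proof}

We say that $\Phi\in\Aut(\Db(A))$ is of \emph{type} (a) if $\Phi\ne\id$
and there is a non zero morphism from $\sod$ to its kernel. We say that it
is of \emph{type} (b) if $\Phi^2=[2]$. Both conditions are invariant under
conjugation. The twist of a hypersurface $Y\subset A$ is $\T{\so_A(Y)}$
(see \cite[Section 5]{C}), so it is of type (a). The twist of an \'etale
double cover is of type (b) by lemma \ref{twist}.

\begin{theo}\label{small}
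Let $\Phi_1\cdots\Phi_r=[k]$ in $\Aut(\Db(A))$, where $r>0$ and each
$\Phi_l$ is of type {\rm(a)} or {\rm(b)}.
\begin{enumerate}
\item If $n\le3$, or if all the factors are of type {\rm(a)}, then $k>0$.
\item If all the factors are of type {\rm(b)}, then
$k\ge1+(r-1)(1-\lfloor n/2\rfloor)$.
\end{enumerate}
On the other hand, if $A$ is the $n^{\rm th}$ power of an elliptic curve
and $n\ge4$, then for every even $r\ge12$ there is such a relation with
$k=20-r$, whose factors are conjugates of the twist of an \'etale double
cover.
\end{theo}

\begin{proof}
Let $\Phi$ have kernel $\s{K}[j]$ and put $d:=d(\Phi)$. Since $\s{K}$ is
Cohen-Macaulay of dimension $n+d$ and the diagonal has dimension $n$, we
have $\sExt^q(\sod,\s{K})=0$ for $q<d$. So, if $\Phi$ is of type (a),
\[j-d\ge0,\qquad m(\Phi)\ge d/2\ge0.\]
If $\Phi$ is of type (b), then $\Phi^{-1}=\Phi[-2]$, and lemma \ref{kernel}
gives $d-j=j-2$. Hence $d$ is even, and
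\[j-d=1-d/2\ge1-\lfloor n/2\rfloor,\qquad m(\Phi)=1.\]
Part (2) follows by applying lemma \ref{ineq} $r-1$ times.

Under the assumptions of (1) we have $j(\Phi_l)\ge d(\Phi_l)$ for all $l$,
so lemma \ref{ineq} gives $k\ge m(\Phi_r)$. As $[k]$ is central, the factors
can be permuted cyclically. Thus $k\ge m(\Phi_l)\ge0$ for every $l$.

Suppose that $k=0$. Then each $\Phi_l$ is of type (a) with $j=d=0$. It
sends every $\so_x$ to a sheaf of finite length having only scalar
endomorphisms, hence to the structure sheaf of a point. Its kernel is
therefore a line bundle on the graph of an automorphism. This kernel
receives a non zero morphism from $\sod$, so the automorphism is the
identity and the line bundle has a non zero section. Thus
$\Phi_l=\T{\so_A(D_l)}$ with $D_l$ effective and non zero. The product of
such functors is not the identity, and this proves (1).

The last statement is corollary \ref{square} with $W=E^{n-4}$.
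\end{proof}

\begin{rema}
For $n=4$ and $n=5$ the bound in (2) reads $k\ge2-r$, so the relations with
$k=20-r$ are optimal up to an additive constant.

For $n\ge5$ the cover in corollary \ref{square} is canonical if $w$ acts by
$-1$ on one factor of $E^{n-4}$ and trivially on the others. For $n\ge6$ we
may in addition let $w$ translate a second factor by a point of order $2$.
Then $t$ acts freely. In this case the identity is a product of $20$
positive twists, all coming from a canonical double cover between smooth
projective varieties.
\end{rema}

\appendix

\section{Commutators and conjugates of an involution}

We prove here the two elementary facts about groups used in the paper.

\begin{lemm}\label{reverse}
An element of a group $H$ is a product of $\gamma$ commutators if and only
if it can be written as
$(y_1y_2\cdots y_{2\gamma})(y_{2\gamma}\cdots y_2y_1)^{-1}$ with
$y_l\in H$.
\end{lemm}

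\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being clear. Let
$P:=y_1\cdots y_{2\gamma}$ and $Q:=y_{2\gamma}\cdots y_1$. Appending two
terms $x,y$ to the sequence replaces $PQ^{-1}$ by
\[Pxy\,(yxQ)^{-1}=PQ^{-1}\,[Qx,\,yQ^{-1}].\]
As $(x,y)$ runs through $H\times H$, so does $(Qx,yQ^{-1})$.
\end{proof}

\begin{lemm}\label{swap}
Let $\rho\colon H\times H\to K$ be a homomorphism of groups, and let
$\tau\in K$ satisfy $\tau^2=1$ and $\tau\rho(x,y)\tau=\rho(y,x)$ for all
$x,y\in H$. If $c\in H$ is a product of $\gamma$ commutators, then
$\rho(c,1)$ is a product of $2\gamma+2$ conjugates of $\tau$.
\end{lemm}

\begin{proof}
For $x\in H$ set
$\tau_x:=\rho(1,x)\,\tau\,\rho(1,x)^{-1}=\rho(x^{-1},x)\,\tau$. Then
\[\tau_{x^{-1}}\tau_y=\rho(xy,\,x^{-1}y^{-1}).\]
By lemma \ref{reverse} we can write $c=PQ^{-1}$, with
$P=y_1\cdots y_{2\gamma}$ and $Q=y_{2\gamma}\cdots y_1$. Applying the
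formula to the pairs $(y_1,y_2),\dots,(y_{2\gamma-1},y_{2\gamma})$, we see
that $\rho(P,Q^{-1})$ is a product of $2\gamma$ conjugates of $\tau$.
Applying it to the pair $(Q^{-1},1)$, we see that $\rho(Q^{-1},Q)$ is a
product of two. Finally $\rho(P,Q^{-1})\,\rho(Q^{-1},Q)=\rho(c,1)$.
\end{proof}

\end{document}
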